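\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}

\newtheorem{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Rad}{\operatorname{Rad}}

\begin{document}

\title[Integrals and the coradical filtration]{A direct proof that a Hopf algebra with nonzero integral has finite coradical filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Cuadra and Etingof proved that the indecomposable injective comodules over a Hopf algebra with nonzero integral have bounded length, and hence that its coradical filtration is finite. This theorem and its converse are derived here from the definition of an integral and a single fact: tensoring with the Hopf algebra splits exact sequences of comodules. The structure theory of co-Frobenius Hopf algebras is not needed. As a complement, it is shown that the number of terms of the filtration is at most the dimension of the injective hull of the trivial comodule, and that this is optimal.
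\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a Hopf algebra over a field $\ku$. A right integral on $H$ is a map of right $H$-comodules $\lambda:H\to\ku$. The notion goes back to Sweedler \cite{Sw}, and $H$ is called co-Frobenius if it has a nonzero one. Radford \cite[Corollary 2]{R} showed that the coradical filtration $(H_n)_{n\ge0}$ of such a Hopf algebra is finite if $H_0$ is a Hopf subalgebra. Andruskiewitsch and D\u{a}sc\u{a}lescu \cite{AD} proved that a finite coradical filtration always produces a nonzero integral, and conjectured that the hypothesis on $H_0$ in Radford's result is superfluous. The conjecture was settled by Andruskiewitsch, Cuadra and Etingof \cite[Theorems 2 and 1.2]{ACE}. Writing $E(M)$ for the injective hull of a comodule $M$, the outcome is the following.

\begin{theorem-intro}[\cite{AD,ACE}]\label{main}
For any Hopf algebra $H$ these two conditions are equivalent:
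\begin{enumerate}
\item[(a)] $H$ has a nonzero integral.
\item[(b)] $H=H_n$ for some $n$.
\end{enumerate}
When they hold, $E(\ku)$ is finite dimensional and every indecomposable injective comodule has length at most $d\dim E(\ku)$, where $d$ is the maximum of the dimensions of the composition factors of $E(\ku)$.
\end{theorem-intro}

The proof in \cite{ACE} is a dimension count that rests on the structure theory of co-Frobenius Hopf algebras. It uses that $E(S)$ is finite dimensional for every simple $S$ \cite{L}, that $H$ is a direct sum of such hulls, and that $E(S)\subseteq S\otimes E(\ku)$. It also uses that $E(S)$ has a unique simple quotient, described by the double dual of $S$ and the distinguished group-like element \cite[Theorem 5.2]{C}. A variant \cite[Proposition 1.3]{ACE} avoids this last result, but keeps the others and gives a weaker bound. The proof of (b) $\Rightarrow$ (a) in \cite{AD} depends on Sweedler's description of the rational part of $H^*$.

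Section \ref{sec:proof} contains a complete proof of Theorem \ref{main} in which all these results are replaced by one elementary lemma. The equivalence and a uniform bound on the length are obtained without injective hulls, projective objects or an inverse of the antipode. The finite dimensionality of $E(S)$ is a consequence of the argument rather than an ingredient. The only outside result on integrals that we quote is the bijectivity of the antipode, and it serves only to rewrite our constant as $d\dim E(\ku)$.

The idea of comparing the dimension of each composition factor with that of the socle is due to \cite{ACE}. The lemma is classical: it is a special case of the fundamental theorem of Hopf modules, and it underlies the averaging in Maschke's theorem. For related categorical treatments of integrals see \cite{HH} and \cite[Section 2]{AC}. Our contribution is to see that the lemma, applied once to an inclusion and once to a surjection, gives both inequalities needed in the count.

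The remaining sections are complements, and Section \ref{sec:proof} does not depend on them. In Section \ref{sec:sharp} we remove the factor $d$ from the bound on the filtration. We have not found this result in the literature.

\begin{theorem-intro}\label{sharp}
If $H$ is co-Frobenius and $N=\dim E(\ku)$, then $H=H_{N-1}$.
\end{theorem-intro}

In Section \ref{sec:tensor} we recover, with a smaller bound, the version for tensor categories \cite[Theorem 2.5]{ACE}. The examples in \cite{ACE} concerning the Hopf socle are a separate matter and are not discussed.

\subsection*{Preliminaries}
Comodules are right $H$-comodules, with coaction $v\mapsto v_{(0)}\otimes v_{(1)}$, and their morphisms are called colinear maps. The antipode is $\Ss$. We work with right integrals; the left case follows on passing to $H^{\mathrm{op,cop}}$, which has the same coradical filtration. The composition length and the Loewy length of $M$ are $\ell(M)$ and $\ell\ell(M)$. We need three textbook facts, see \cite{DNR}.

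\begin{itemize}
\item Every comodule is the union of its finite dimensional subcomodules. In particular, if $\Soc M$ is simple, then it lies in every nonzero subcomodule of $M$.
\item $H_{n-1}$ is the term $\Soc^n H$ of the socle series of the comodule $H$.
\item The dual $V^*$ of a finite dimensional comodule is a comodule via $\Ss$. The evaluation $V^*\otimes V\to\ku$ and the coevaluation $\ku\to V\otimes V^*$ are colinear.
\end{itemize}

\section{A nonzero integral exists exactly when the filtration is finite}\label{sec:proof}

\begin{lemma}\label{split}
Let $H$ be any Hopf algebra and let $f:V\to V'$ be colinear.
\begin{enumerate}
\item[(i)] The comodule $V\otimes H$ is a direct sum of copies of $H$.
\item[(ii)] If $f$ is injective (resp.\ surjective), then $f\otimes\id_H$ has a colinear left (resp.\ right) inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|V|$ be the vector space $V$ with trivial coaction. The map
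\[
V\otimes H\longrightarrow |V|\otimes H,\qquad v\otimes h\longmapsto v_{(0)}\otimes v_{(1)}h,
\]
is colinear, with inverse $v\otimes h\mapsto v_{(0)}\otimes\Ss(v_{(1)})h$. This gives (i). These isomorphisms are natural in $V$, so they identify $f\otimes\id_H$ with $f\otimes\id_H:|V|\otimes H\to|V'|\otimes H$. A linear one-sided inverse of $f$, tensored with $\id_H$, is a colinear one-sided inverse of the latter map.
\end{proof}

Given an integral $\lambda\ne0$, choose a finite dimensional subcomodule $X\subseteq H$ with $\lambda(X)\neq0$. Let $d_X$ be the maximum of the dimensions of its composition factors.

\begin{theorem}\label{bound}
If a comodule $M$ has simple socle $S$, then
\[
\dim M\le\dim S\dim X\qquad\text{and}\qquad \ell(M)\le d_X\dim X.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{split} to the inclusion $S\subseteq M$ and follow the resulting retraction $M\otimes H\to S\otimes H$ by $\id_S\otimes\lambda$. This gives a colinear map $\beta:M\otimes X\to S$ with $\beta(s\otimes x)=\lambda(x)s$ for $s\in S$. Its transpose
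\[
M\longrightarrow M\otimes X\otimes X^*\xrightarrow{\ \beta\otimes\id\ }S\otimes X^*
\]
sends $s\in S$ to $s\otimes\lambda|_X$. Its kernel does not contain $S$ and is therefore zero. Hence $\dim M\le\dim S\dim X$.

Now let $W$ be a composition factor of $M$, with a surjection $\pi:L\to W$ from a subcomodule $L\subseteq M$. Apply Lemma \ref{split} to $\pi$ and follow the resulting section $W\otimes H\to L\otimes H$ by $\id_L\otimes\lambda$. This gives a colinear map $\psi:W\otimes X\to L$ with $\pi\psi(w\otimes x)=\lambda(x)w$. The image of $\psi$ is nonzero, so it contains $S$. Thus $S$ is a composition factor of $W\otimes X$, and hence of $W\otimes U$ for some composition factor $U$ of $X$. Therefore $\dim S\le d_X\dim W$. Summing over all $W$, with multiplicities,
\[
\ell(M)\dim S\le d_X\dim M\le d_X\dim S\dim X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{main}]
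(a) $\Rightarrow$ (b). Put $n=d_X\dim X$. If $H\ne\Soc^nH$, then some finite dimensional comodule has Loewy length greater than $n$. Take one, $M$, of least dimension. If $M$ had two different simple subcomodules $S$ and $S'$, it would embed in $M/S\oplus M/S'$, whose Loewy length is at most $n$. So $\Soc M$ is simple, and $\ell\ell(M)\le\ell(M)\le n$ by Theorem \ref{bound}. This contradiction shows that $H=H_{n-1}$.

(b) $\Rightarrow$ (a). The last layer of the socle series of $H$ is a nonzero semisimple quotient, so $H$ maps onto a simple comodule $S$. The composite $S^*\otimes H\to S^*\otimes S\to\ku$ is colinear and nonzero. By Lemma \ref{split}(i), it restricts to a nonzero colinear map on some copy of $H$.
\end{proof}

Theorem \ref{bound} applies in particular to $M=E(S)$, so the indecomposable injective comodules are finite dimensional and of bounded length. To complete Theorem \ref{main} it remains to name the constant. Here we quote that the antipode of a co-Frobenius Hopf algebra is bijective \cite[Proposition 2]{R}.

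\begin{corollary}\label{constant}
Let $H$ be co-Frobenius and let $S$ be a simple comodule. Then $\dim E(S)\le\dim S\dim E(\ku)$ and $\ell(E(S))\le d\dim E(\ku)$.
\end{corollary}

\begin{proof}
Choose $X$ of least dimension. Then $X\cap\Ker\lambda$ is its only maximal subcomodule. As $\Ss$ is bijective, the subcomodules of $X^*$ are exactly the annihilators of those of $X$. Hence $\Soc X^*=\ku\lambda|_X\simeq\ku$, and the composition factors of $X^*$ are the duals of those of $X$. So $X^*$ embeds in $E(\ku)$, which gives $\dim X\le\dim E(\ku)$ and $d_X\le d$. Now apply Theorem \ref{bound}.
\end{proof}

\section{A sharp bound for the coradical filtration}\label{sec:sharp}

To remove the factor $d$ we count only certain composition factors. The next lemma selects them. It is in the spirit of Landrock's reciprocity for Loewy layers \cite{La}.

\begin{lemma}\label{deep}
Consider an abelian category in which all objects have finite length, injective hulls exist, and injective objects are projective. Let $S$ be simple with $\ell\ell(E(S))\ge n$. Then at least $n$ composition factors $W$ of $E(S)$, counted with multiplicity, satisfy $\ell\ell(E(W))\ge n$.
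\end{lemma}

\begin{proof}
We may assume that $n=\ell\ell(E(S))$. For $0\le j<n$ we construct a simple object $W_j$ and a subobject $M_j\subseteq E(W_j)$ such that
\[
M_j\subseteq\Rad^jE(W_j),\qquad \ell\ell(M_j)=n-j,
\]
and each $M_{j+1}$ is a quotient of $M_j/W_j$. This suffices: the two displayed conditions give $\ell\ell(E(W_j))\ge n$, and the last one shows that $W_0,\dots,W_{n-1}$ occur separately in a composition series of $M_0$.

Start with $W_0=S$ and $M_0=E(S)$. Suppose that $M_j$ is given and $j<n-1$. Its socle is $W_j$, so $\ell\ell(M_j/W_j)=n-j-1$. Embed $E(W_j)/W_j$ in a finite direct sum of indecomposable injectives. The projection of $M_j/W_j$ to one of the summands, say $E(W_{j+1})$, still has Loewy length $n-j-1$. Call this projection $M_{j+1}$. It equals $g(M_j)$ for a morphism $g:E(W_j)\to E(W_{j+1})$ that kills $W_j$.

The morphism $g$ is not surjective, since otherwise it would split and, $E(W_j)$ being indecomposable, be an isomorphism. An indecomposable projective of finite length has a unique maximal subobject, so the image of $g$ lies in $\Rad E(W_{j+1})$. Hence $M_{j+1}\subseteq g(\Rad^jE(W_j))\subseteq\Rad^{j+1}E(W_{j+1})$.
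\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Injective comodules over a co-Frobenius Hopf algebra are projective \cite[Theorem 2.8]{AC}, so Lemma \ref{deep} applies to the finite dimensional comodules. Let $n=\ell\ell(H)$. As $H$ is a direct sum of injective hulls of simple comodules, some simple $S$ has $\ell\ell(E(S))\ge n$. Choose such an $S$ of least dimension. By Lemma \ref{deep}, $E(S)$ has at least $n$ composition factors of dimension at least $\dim S$. With Corollary \ref{constant},
\[
n\dim S\le\dim E(S)\le N\dim S .\qedhere
\]
\end{proof}

\begin{remark}
The bound is attained by the Taft algebra of dimension $N^2$, for which $\dim E(\ku)=N$ and $H\neq H_{N-2}$. For the function algebra of a finite group $G$, Theorem \ref{sharp} says that the nilpotency index of the radical of $\ku G$ is at most the dimension of the projective cover of the trivial module.
\end{remark}

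\section{The same bounds in Frobenius tensor categories}\label{sec:tensor}

Let $\ku$ be algebraically closed. Let $\mathcal C$ be a $\ku$-linear abelian rigid monoidal category with objects of finite length, finite dimensional Hom spaces and $\operatorname{End}(\uno)=\ku$. Following \cite{ACE}, assume that $\mathcal C$ is Frobenius, that is, it has injective hulls. Assume also that it has subexponential growth, that is, $\rho(Y)=\limsup_r\ell(Y^{\otimes r})^{1/r}$ is finite for every $Y$.

We use the following standard facts. The tensor product is exact, $\uno$ is simple, injective and projective objects coincide, and these are stable under duals and under tensoring with any object. See \cite[Section 2]{EO}, where the proofs of these facts do not require finitely many simple objects. We write $[Y:S]$ for the multiplicity of a simple object $S$ in $Y$, and $E=E(\uno)$.

\begin{theorem}\label{tensor}
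For every simple $S\in\mathcal C$ one has $\ell(E(S))\le\rho(E\otimes E^*)$ and $\ell\ell(E(S))\le\rho(E)$.
\end{theorem}

The bound for the Loewy length in \cite[Theorem 2.5]{ACE} is the sum of the numbers $\rho(U\otimes E\otimes U^*)$ over the composition factors $U$ of $E$. Since $\rho(E)$ is one of its terms, Theorem \ref{tensor} implies that result.

\begin{proof}
The substitute for dimension is the estimate of \cite[Lemma 2.6]{ACE}, whose proof we recall. For $S$ simple and $Y$ arbitrary,
\[
[S\otimes Y:S]^r\le[S\otimes Y^{\otimes r}:S]=\dim\Hom(Y^{\otimes r},{}^*S\otimes E(S))\le\ell(Y^{\otimes r})\,\ell({}^*S\otimes E(S)).
\]
Taking $r$-th roots, and arguing in the same way on the other side,
\begin{equation}\label{mult}
[S\otimes Y:S]\le\rho(Y),\qquad [Y\otimes S:S]\le\rho(Y).
\end{equation}

We now repeat the two steps of Theorem \ref{bound}. The injective object $S\otimes E$ contains $S$, hence $E(S)$. If a simple object $W$ is a quotient of $L\subseteq E(S)$, then the epimorphism $W\otimes E^*\to W$ lifts to $L$ by projectivity. The image of the lift contains $S$, so $[W\otimes E^*:S]\ge1$. Summing over $W$,
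\[
\ell(E(S))\le[E(S)\otimes E^*:S]\le[S\otimes E\otimes E^*:S]\le\rho(E\otimes E^*).
\]

For the second bound, let $W$ be any simple object. Each simple subobject $U$ of $S\otimes W$ gives a nonzero morphism $S^*\otimes U\to W$. By \eqref{mult}, the socle of $S\otimes W$ therefore has length at most $[S^*\otimes S\otimes W:W]\le\rho(S^*\otimes S)$. As $S\otimes W$ embeds in the injective hull of its socle, its length is at most $K=\rho(S^*\otimes S)\,\rho(E\otimes E^*)$. Thus $\ell(S\otimes Z)\le K\ell(Z)$ for every $Z$.

Finally, put $n=\ell\ell(E(S))$. By Lemma \ref{deep}, the inclusions $E(W)\subseteq W\otimes E$ and induction on $r$, the object $S\otimes E^{\otimes r}$ has at least $n^r$ composition factors $W$ with $\ell\ell(E(W))\ge n$. Hence $n^r\le K\ell(E^{\otimes r})$ for all $r$, and $n\le\rho(E)$.
\end{proof}

\end{document}
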